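# Type II extremal transitions in all genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y\searrow X$ be a Type II extremal transition of threefolds of degree $d$. Lee, Wang and Wang recovered the genus zero Gromov–Witten invariants of $X$ as limits, regularized when necessary, of generating series on $Y$. We prove that their formula holds in all genera if and only if $d\ge5$. For $d\le4$ it holds in genus one but fails by genus three. In these degrees we prove a replacement, valid in all genera, in which one specializes a first order differential operator instead of taking a limit.

### Notation and convention

- As in [LWW], $\phi\colon Y\to\bar Y$ contracts a divisor $E$ to a point, and $d=E^3$. The two smoothings for $d=6$ are called $6\mathrm I$ and $6\mathrm{II}$.
- $S$ is a smooth del Pezzo surface of degree $d$, with $S=\mathbb P^1\times\mathbb P^1$ if $d=8$. Its Weyl group is $W$, and a *line* is a $(-1)$-curve. We put $c_1=c_1(S)$ and $|\beta|=(c_1,\beta)$.
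- $Y_d=\mathbb P_S(K_S\oplus\mathcal O)$ has zero section $E$, infinity section $H$ and fiber class $\gamma$. The smooth del Pezzo threefold of degree $d$ is $(X_d,h)$.
- $k=\frac12(\chi(Y)-\chi(X))$. For $d=1,2,3,4,5,6\mathrm I,6\mathrm{II},7$ it equals $30,18,12,8,5,3,2,2$.
- $\kappa,\lambda,\mu$ are the constants of [LWW, Table 1], and $\lambda=1$ if $d=7$. For $d=1,2,3,4$ we put $\nu=\frac16,\frac14,\frac13,\frac12$.
- For $g\ge1$ we put
$$\mathcal L_g(t)=\frac{|B_{2g}|}{2g\,(2g-2)!}\operatorname{Li}_{3-2g}(e^t),\qquad \zeta_g=-\frac{|B_{2g}|\,B_{2g-2}}{2g\,(2g-2)!}.$$
Then $(t\partial_t+2g-2)\mathcal L_g$ is holomorphic at $t=0$, with value $\zeta_g$.

## 0. Introduction

We ask how the Gromov–Witten (GW) invariants of $X$, in arbitrary genus, can be read from those of $Y$ under an extremal transition $Y\searrow X$ of smooth projective threefolds.

For small contractions, Li and Ruan [LR] gave the answer in all genera: one sets the Novikov variables of the contracted curves equal to $1$. For Type II contractions the corresponding sums are infinite. Mi and Shoemaker [MS] compared quantum $D$-modules in toric ambient spaces. Lee, Wang and Wang [LWW] then treated all Type II transitions in genus zero. Here we treat all Type II transitions in all genera.

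### 0.1. Statement of main results

Let $\vec b=\psi^{j_1}b_1\otimes\dots\otimes\psi^{j_r}b_r$, where the $b_i\in H^{\rm ev}(X)$ have positive degree. For $\bar\beta\ne0$ put
$$\langle\vec b\rangle^{Y\searrow X}_{g,\bar\beta}=\sum_{\beta\mapsto\bar\beta}\langle\phi^*\vec b\rangle^Y_{g,\beta}\,Q^{-(E,\beta)} .$$
Let $P$ be the variable mirror to $Q$, and put
$$y=P^{-1},\qquad \theta=P\partial_P,\qquad t=\log Q,\qquad f=\theta t,\qquad v=\theta f/f .$$
The function $f$ solves a second order Picard–Fuchs equation. Let $f^{\rm reg}$ be a nonzero solution in $y\,\mathbb C\{y\}$ if $d\ge5$, and in $y^\nu\mathbb C\{y\}$ if $d\le4$. *Regularization* is the substitution $v\mapsto\theta f^{\rm reg}/f^{\rm reg}$.

**Theorem 0.1.** *For every Type II extremal transition and every $g\ge0$, the series $\langle\vec b\rangle^{Y\searrow X}_{g,\bar\beta}$ lies in $\mathbb C(y)[v]$. If $d\ge5$, its regularization is holomorphic at $y=0$ and*
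$$\lim_{P\to\infty}\Big(\langle\vec b\rangle^{Y\searrow X}_{g,\bar\beta}\Big)^{\rm reg}=\langle\vec b\rangle^X_{g,\bar\beta}.$$

For $d\neq7$ these series are therefore quasi-modular of weight $0$ in the sense of [LWW, §5.2].

For $d\le4$, the genus zero formula of [LWW] needs no regularization and holds on every branch:
$$\lim_{P\to\infty}\langle\vec b\rangle^{Y\searrow X}_{g,\bar\beta}=\langle\vec b\rangle^X_{g,\bar\beta}.\tag{0.1}$$

**Theorem 0.2.** *Let $d\le4$.*

1. *Formula (0.1) holds along $P\in[0,\infty)$ for $g\le1$.*
2. *There is a Type II extremal transition of degree $d$ for which (0.1) fails on some branch. If $d=2,3,4$, this happens in genus two, and the formula still fails after regularization. If $d=1$, it happens in genus two or three.*

We now state the correct formula for $d\le4$. Along $P\in[0,\infty)$ we have $t\to0$ [LWW, Proposition 5.1]. For $g\ge1$, let $F_g(t)$ be the genus $g$ series of the nonzero classes contracted by $\phi$, with $\frac{6-d}{12}t$ added if $g=1$. Let $-\partial_t^3F_0$ be the extremal series $\langle E,E,E\rangle$, with $F_0$ and $\partial_tF_0$ vanishing at $t=0$. Put $\eta_g=(t\partial_t+2g-2)F_g$ and
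$$\mathsf D_Y=\hbar^2(t\partial_t+\hbar\partial_\hbar)+\sum_{g\ge0}\eta_g\hbar^{2g},\qquad 
\mathsf D_X=\hbar^3\partial_\hbar+k\sum_{g\ge1}\zeta_g\hbar^{2g}.$$

We will see that $\eta_0$ is a holomorphic coordinate at $y=0$. A *symbol* is a series $a=\sum_{j\ge j_0}\hbar^{2j}a_j(w)$ with $a_j\in\mathbb C\{w\}$, and we write $a(\mathsf D)=\sum_j\hbar^{2j}a_j(\mathsf D)$.

Let $Z^X_{\bar\beta}(\vec b)$ be the all-genus series, with weight $\hbar^{2g-2}$, of possibly disconnected curves in $X$ with no connected component of class $0$. Define $Z^Y_{\bar\beta}(\vec b)$ in the same way, with the weight $Q^{-(E,\beta)}$ and with no connected component contracted by $\phi$.

**Theorem 0.3.** *Let $d\le4$. There is a unique symbol $a$ with $Z^Y_{\bar\beta}(\vec b)=a(\mathsf D_Y)\,1$ near $y=0$, and*
$$Z^X_{\bar\beta}(\vec b)=a(\mathsf D_X)\,1 .$$

Informally, one must set $t=0$ before expanding in $\hbar$. Theorems 0.1 and 0.3 together recover these invariants of $X$ from those of $Y$ for every $d$ and $g$.

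### 0.2. Outline of the paper

In §1 we factor the local transition $Y_d\searrow X_d$ into two conifold transitions. This is visible only if all Kähler parameters of $S$ are allowed to vary. In §3 we continue the invariants of $Y_d$ analytically in these parameters, and in §4 we return to the one-parameter locus of [LWW]. The global results are proved in §5 and the counterexamples in §6.

Several ideas come from earlier work.

- The point invariants of $Y_d$ are the Wilson loop amplitudes of physics, as observed by Guo, Wang and Wu (see [GZ, §6.1]). Their anomaly equation was proposed in [HLW].
- Setting two Kähler parameters equal to $1$ is known in physics as Higgsing [HKN].
- Deriving anomaly equations from Givental's formula follows [LP, CI]. For changes of frame and the heat equation, see [ABK].
- Our use of $\mathsf D_Y$ is an analogue of Matone's relation [Ma].
- Proposition 3.4 contains a conifold gap. Such gaps were proved by other methods for local $\mathbb P^2$ [Bri] and for toric mirror curves [FCCZ].
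- The argument of §5 is that of [LWW, §4] and [MP].

## 1. Geometry of the local transitions

**Proposition 1.1.** *Let $d\le7$. There are disjoint lines $e_1,e_2\subset S$ and projective conifold transitions*
$$Y_d\searrow\tilde X\searrow X_d .$$
*The first contracts $e_1,e_2\subset E$ and carries $H$ to a divisor $S\subset\tilde X$. Restriction to $S$ identifies $H^2(\tilde X)$ with $\alpha^\perp$, where $\alpha=e_1-e_2$. The second contracts all the $K$-trivial curves $C_1,\dots,C_{k-2}$ of $\tilde X$.*

*Proof.* For $d=6\mathrm{II}$ take $\tilde X=X_d$, which is a $\mathbb P^1$-bundle over $S'=\mathbb P^1\times\mathbb P^1$.

Otherwise, blow up $\mathbb P^3$ at $8-d$ general points $p_0,p_1,\dots$. The anticanonical morphism contracts exactly the transforms of the lines through two of the points and of the twisted cubics through six of them [Pr, Theorem 7.1]. These are $k-2$ disjoint $(-1,-1)$-curves. The image is a nodal del Pezzo threefold, and it smooths to $X_d$ [Na]. Let $\tilde X$ be the flop of the lines $p_0p_i$. Projection from $p_0$ makes it a $\mathbb P^1$-bundle over the blow-up $S'$ of $\mathbb P^2$ at $7-d$ points.

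In all cases a general $S\in|-\frac12K_{\tilde X}|$ is a del Pezzo surface of degree $d$ and maps birationally to $S'$. So it is the blow-up of $S'$ at a set $Z$ of two points. Let $e_1,e_2$ be the exceptional curves. Pushing forward $0\to\mathcal O\to\mathcal O(S)\to\mathcal O_S(-K_S)\to0$ gives $\tilde X=\operatorname{Proj}\operatorname{Sym}\mathcal V$, where
$$0\to\mathcal O_{S'}\to\mathcal V\to I_Z(-K_{S'})\to0 .$$

Multiply the extension class by $\varepsilon$. Over $S'\setminus Z$ we get a family of $\mathbb P^1$-bundles. Near a point of $Z$ with local coordinates $u_1,u_2$, the family is
$$\varepsilon x_0+u_1x_1+u_2x_2=0,\qquad [x_0:x_1:x_2]\in\mathbb P^2 .$$
Thus the fiber over $\varepsilon=0$ has two nodes. It has $Y_d$ as a small resolution, with exceptional curves $e_1,e_2\subset E$. The divisor $x_0=0$ is the constant family $S$. Finally, $H^2(\tilde X)$ is spanned by $H^2(S')$ and $[S]$. ∎

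## 2. Preliminaries on Gromov–Witten theory

### 2.1. Surgeries

We use the following facts about smooth projective threefolds. They hold in all genera, for point insertions.

- **Conifold transitions** [LR, Theorem B]. The invariant of a nonzero class on the smoothing is the sum of the invariants of its lifts. The sum is finite.
- **Flops** [LR, Theorem A]. Invariants of classes not supported on the flopping curves are unchanged.
- **Multiple covers** [FP]. A $(-1,-1)$-curve of weight $e^t$ contributes $\operatorname{Li}_3(e^t)$ in genus $0$ and $\mathcal L_g(t)$ in genus $g\geq1$.
- **Blow-up of a point** [Hu]. Let $D$ be the exceptional divisor. Nonzero classes with $(D,\beta)=0$ keep their invariants.

Classes with $(D,\beta)<0$ have zero invariants. Indeed, degenerate to the normal cone of $D$. Some component in $\mathrm{Bl}_{\rm pt}\mathbb P^3$ meets $D$ negatively, and if it has $\rho$ contact points, its virtual dimension exceeds $2\rho$.

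### 2.2. The mirror theorem

For $\xi\in H^2(S)$ put $m^\beta=e^{(\xi,\beta)}$, so that $m\in\mathbb T=\operatorname{Hom}(H_2(S,\mathbb Z),\mathbb C^*)$. At the point $\xi-tE\in H^2(Y_d)$ define
$$F_{g,n}=\sum_\beta\langle\mathrm{pt}^{n}\rangle^{Y_d}_{g,\beta+n\gamma}\,m^\beta e^{(|\beta|-n)t}.$$
In $F_g=F_{g,0}$ we omit $\beta=0$, and we add the classical terms $-dt^3/6$ for $g=0$ and $\frac{6-d}{12}t$ for $g=1$. In §3 we use $F_0$ only through $\partial_t^3F_0$.

Let $F^X_{g,n}$ be the sum of the invariants $\langle\mathrm{pt}^n\rangle_g^{X_d}$ over all classes of degree $n$. On $\mathbb T_\alpha=\{m^\alpha=1\}$ we have the analogous series $F^{\tilde X}_{g,n}(m)$. By §2.1, for $n\ge1$ it is a Laurent polynomial, and $F^{\tilde X}_{g,n}(1)=F^X_{g,n}$.

Write $J^S=e^{\xi/z}\sum J_\beta m^\beta$ and $(D)^{\bar n}=\prod_{j\le n}(D+jz)/\prod_{j\le0}(D+jz)$. By Brown's theorem [Bro], the $J$-function of $Y_d$ at $\xi-tE$ is
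$$I=e^{\xi/z}x^{E/z}\sum_{\beta,\ n\ge0}\frac{J_\beta\,m^\beta x^{n-|\beta|}}{(H)^{\bar n}(E)^{\overline{n-|\beta|}}},\qquad 
t=-\log x+\sum_{|\beta|\ge2}c_\beta m^\beta x^{-|\beta|}.\tag{2.1}$$
Here $c_\beta$ is a multiple of $\langle\psi^{|\beta|-2}\mathrm{pt}\rangle^S_{0,\beta}$. The coefficient of $z^{-2}\cdot1$ gives $F_{0,1}=x$. We put $\sigma=F_{0,2}$.

### 2.3. Reconstruction

Let $\Omega$ be the GW cohomological field theory of a smooth projective threefold without odd cohomology, taken at a point of $H^2$. Let $\omega$ be its degree zero part. Let $\mathcal E$ be quantum multiplication by the first Chern class, and let $\mathsf G=\deg_{\mathbb C}-\frac32$.

Suppose that $\mathcal E$ has distinct eigenvalues. Teleman's theorem [Te], in the conventions of [PPZ], says that $\Omega=\mathsf R\cdot\omega$ for Givental's action. Here $\mathsf R=1+O(z)$ is the unique solution of
$$z\partial_z\mathsf R+\mathsf G\mathsf R+z^{-1}[\mathcal E,\mathsf R]=0.\tag{2.2}$$
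We apply this over the field $\mathbb Q(m)((x^{-1}))$, which embeds in $\mathbb C$.

## 3. Canonical local models in all genera

### 3.1. The quantum ring and its periods

Let $V$ be the small quantum ring of $S$ at $m$. We use $(x,\xi)$ as coordinates on $H^2(Y_d)$. Put $\partial_1=\partial_x$, and let $\partial_D$ be the derivative along $D\in H^2(S)$. For $a\in H^0(S)\oplus H^2(S)$, let $\iota(a)\in H^2(Y_d)$ be the class of the vector field $\partial_a$. Put $\mathsf e=\iota(1)$ and $p_\sigma=\mathrm{pt}+\sigma\cdot1\in V$.

**Lemma 3.1.** *There is an isomorphism $QH(Y_d)\cong V[H]/(H^2-x-c_1)$ under which $\iota(a)=H^{-1}a$. Extend $\iota$ to $V$ by this formula. Then $\iota(V)=H^2\oplus H^6$, $\int_{Y_d}\iota(a)=\int_Sa$, and the point class of $Y_d$ is $\iota(p_\sigma)$.*

*Proof.* We have $H\cup E=0$ and $F_{0,1}=x$. So the divisor equation gives
$$H*\mathsf e=1,\qquad H*\iota(D)=H\cup D .$$
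Homogeneity of (2.1) gives $H=x\mathsf e+\iota(c_1)$.

Since $H^*(S)$ is generated by divisors, every homogeneous relation among divisors in $V$ lifts to an operator $\sum m^\beta\mathcal R_\beta(z\partial_D,z)$ that kills $J^S$. By the shape of (2.1), the operator $\sum m^\beta(z\partial_x)^{|\beta|}\mathcal R_\beta$ kills $I$. Hence
$$\sum m^\beta\,\mathsf e^{|\beta|}*\mathcal R_\beta(\iota(D),0)=0 .$$
After multiplying by a power of $H$, we see that the classes $H*\iota(D)$ satisfy the original relation. This defines a ring map $V\to QH(Y_d)$ with image in $H^0\oplus H^4$, and $H^2=x+c_1$.

The identity $\int\iota(a)=\int_Sa$ holds for $a=1$, $D$ and $D*D'$, and these span $V$. Thus $(H*\iota(a),\iota(b))=(a,b)_S$, so $\iota$ is injective. Counting dimensions gives the isomorphism.

Finally, $(H*\iota(a),\mathrm{pt})=\partial_ax$ for $a\in H^0\oplus H^2$, and $(H*\mathrm{pt},\mathrm{pt})=2\sigma$. These pairings identify the point class. ∎

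Put
$$\Delta(x,m)=\det(x+c_1*),\qquad \langle a,b,c\rangle=\int_Sa*b*c*(x+c_1)^{-1},\qquad\varpi=\partial_xt .$$
By Lemma 3.1, $\langle a,b,c\rangle$ is the three-point function of $\iota(a),\iota(b),\iota(c)$. The divisor equation now gives
$$\partial_a\partial_bt=-\varpi\langle a,b,p_\sigma\rangle,\qquad \partial_a\sigma=\langle a,p_\sigma,p_\sigma\rangle,\qquad\varpi^3\partial_t^3F_0=\langle1,1,1\rangle.\tag{3.1}$$
With $\vartheta=\sigma\varpi$, the first two equations become linear:
$$\partial_a\partial_bt=-\langle a,b,\varpi\,\mathrm{pt}+\vartheta\rangle,\qquad\partial_a\vartheta=\langle a,\mathrm{pt},\varpi\,\mathrm{pt}+\vartheta\rangle.\tag{3.2}$$

This is Dubrovin's second structure connection for $S$, so it is integrable away from $\Delta=0$ [Du]. We call its local solutions *periods*. The periods with $\varpi=0$ are the affine functions of $\xi$. Modulo these, (3.2) is a traceless rank two system for $(\varpi,\vartheta)$.

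At a simple root of $\Delta$, the eigenvector of $c_1*$ is an idempotent, so it pairs nontrivially with $1$. The residue of the rank two system is then nonzero and nilpotent. Up to scale there is one holomorphic solution, and its $\varpi$ does not vanish at the root. Let $t_i$ be the primitive of this $\varpi$ that vanishes on the root. Every period has the form
$$\text{const}\cdot t_i\log t_i+\text{holomorphic}.\tag{3.3}$$
Taking monodromy shows that $t_i$ is itself a period. We call it the *vanishing period*. For fixed $m$, the description of the rank two system also applies at any eigenvalue that is simple on a Frobenius subalgebra containing $c_1$ and $\mathrm{pt}$.

At $m=1$ we recover the setting of [LWW]. By Propositions 3.15, 3.16, 3.20 and 3.21 there, $x=y+\lambda$ and $F^X_{0,1}=\lambda$. Hence
$$\varpi=-f/y,\qquad (v+1)/y=\langle1,1,p_\sigma\rangle,$$
so $\sigma$ is an affine function of $v$ over $\mathbb Q(y)$. On the invariant subalgebra $V^W$ we have
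$$\det(x+c_1*)=\begin{cases}y\,(y^2+\kappa y-\mu),&d\ne7,\\ y\,(y^3+2y^2-17y+25),&d=7.\end{cases}\tag{3.4}$$
For $d\neq7$ this holds because $\dim V^W=3$ and, by [LWW, Proposition 3.16(v)], $\langle1,1,1\rangle=d/(y(y^2+\kappa y-\mu))$. For $d=7$ it follows from the toric presentation of $V$.

### 3.2. The discriminant

For $d\le7$ put $m_\epsilon^\beta=\epsilon^{(c_1(S'),\beta)}m^\beta$. As $\epsilon\to0$, only the effective classes supported on $e_1\cup e_2$ survive. Hence
$$\Delta(x,m_\epsilon)=x^{10-d}(x-m^{e_1})(x-m^{e_2})+O(\epsilon).\tag{3.5}$$

**Lemma 3.2.** *For $d\le7$ the polynomial $\Delta$ is irreducible. For all $d$, the series $\sigma$ is transcendental over $\mathbb C(x,m)$, and $\sigma|_{m=1}$ is transcendental over $\mathbb C(x)$.*

*Proof.* For $d=7$, the toric presentation shows that the spectrum of $V$ over $\mathbb T$ is an open subset of a linear space. So $\Delta$ is a power of an irreducible polynomial. By (3.5) it has a simple root.

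We proceed by descending induction on $d$. Let $d\le6$, let $S\to S''$ contract a line $e$, and put $w=m^e$. Every class $\beta\ne e$ with a nonzero genus zero invariant has $(\beta,e)\ge0$. If equality holds, the invariant is that of $S''$ [GP]. So on $H^*(S'')\oplus\mathbb Ce$,
$$c_1*=\begin{pmatrix}c_1(S'')*+O(w^{-1})&O(1)\\O(1)&-w+O(1)\end{pmatrix},\qquad\Delta=-w\Delta_{S''}+O(1).\tag{3.6}$$

Since $\Delta_{S''}$ is irreducible, any factorization of $\Delta$ into two nonconstant monic factors has a linear factor $x-r$, with $r=w+O(1)$. So if $\Delta$ is reducible, it has exactly one linear factor, and $r$ contains the monomial $m^e$ for every line $e$. Taking $e=e_1$ and $e=e_2$ contradicts (3.5).

In particular the roots of $\Delta$ are simple for general $m$. This is also clear for $d=8$. If $\sigma$ were algebraic, a power of each local monodromy would fix it. By (3.3), $\varpi$ would then be entire, which contradicts $\varpi\sim-1/x$.

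By (3.4), the same argument works at $m=1$ for $d\ge5$. For $d\le4$, the function $f={}_2F_1(\nu,1-\nu;1;-\kappa P)$ has a logarithmic singularity at $P=-1/\kappa$, so $v$ has infinitely many branches. ∎

Let $R=\mathbb C[\mathrm{NE}(S)][x,\Delta^{-1}]$. Then $R[\sigma]$ is a polynomial ring, and it is closed under the $\partial_a$. For any period $\tilde t$ with $\tilde\varpi\neq0$, the substitution $\sigma\mapsto\tilde\vartheta/\tilde\varpi$ commutes with the $\partial_a$. We call this substitution passing to the *frame* of $\tilde t$. Analytic continuation and regularization are both changes of frame.

### 3.3. Polynomiality

Put $F^{(j)}_{g,n}=\varpi^j\partial_t^jF_{g,n}$.

**Proposition 3.3.** *If $2g-2+n+j>0$, then $F^{(j)}_{g,n}\in R[\sigma]$. We have $\partial_\sigma F_{1,0}^{(1)}=\frac12\langle1,1,1\rangle$. For $(g,n)\ne(0,0),(1,0)$ we have*
$$\partial_\sigma F_{g,n}=\frac12F^{(2)}_{g-1,n}+\frac12\sum\binom n{n_1}F^{(1)}_{g_1,n_1}F^{(1)}_{g_2,n_2}.\tag{3.7}$$
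*The sum is over $g_1+g_2=g$ and $n_1+n_2=n$ with $(g_i,n_i)\ne(0,0)$.*

*Proof.* By Lemma 3.1, the Frobenius algebra and the operator $\mathcal E=2H*$ are defined over $R$. The eigenvalues of $\mathcal E$ are $\pm2\sqrt{x-x_i}$, where the $x_i$ are the roots of $\Delta$. They are distinct where $\Delta\cdot\delta\neq0$, with $\delta(m)$ the discriminant of $\Delta$.

The skew operator $\mathsf G$ preserves $H^0\oplus H^4$ and $H^2\oplus H^6$. It is therefore determined by
$$\mathsf G\,\iota(a)=-\tfrac12\iota(a)+2(a,1)\,\iota(p_\sigma).$$
Solve (2.2) recursively in the basis of idempotents and apply §2.3. This expresses $\int\Omega_g(\mathrm{pt}^n,\mathsf e^j)$ as a polynomial $\Phi(\sigma)$. Its coefficients are algebraic, regular where $\Delta\delta\ne0$, and independent of all choices. So they lie in $\mathbb C[\mathbb T][x,\Delta^{-1},\delta^{-1}]$. Up to a constant, $\Phi(\sigma)=F^{(j)}_{g,n}$.

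Let $\mathsf A(u)=(\mathsf e,u)\mathsf e$ and $\mathsf T=1+cz\mathsf A$. We have $\mathsf A^2=\mathsf A\mathsf G\mathsf A=\mathsf A\mathcal E\mathsf A=0$ and $[\mathsf A,\mathsf G]=\mathsf A$. Hence $\mathsf T$ is symplectic, and
$$\mathsf T\,(z\partial_z+\mathsf G+\mathcal E/z)\,\mathsf T^{-1}=z\partial_z+\mathsf G+c[\mathsf A,\mathcal E]+\mathcal E/z .$$
Here $[\mathsf A,\mathcal E]u=2(1,u)\mathsf e-2(\mathsf e,u)1$. So $\mathsf G+c[\mathsf A,\mathcal E]$ is $\mathsf G$ with $\sigma$ replaced by $\sigma+c$, and $\mathsf{TR}$ solves the corresponding equation (2.2). Therefore
$$\Phi(\sigma+c)=\int(\mathsf T\cdot\Omega)_g\big((\mathrm{pt}+c\,\mathsf e)^n,\mathsf e^j\big).\tag{3.8}$$

The operator $\mathsf T$ fixes $1$, $\mathsf e$ and $\mathrm{pt}$. So the right side of (3.8) is the sum over stable graphs with $\Omega$ at the vertices and $c\,\mathsf e\otimes\mathsf e$ on the edges.

It follows that the coefficients of $\Phi$ expand at $x=\infty$ in $\mathbb C[\mathrm{NE}(S)]((x^{-1}))$. Multiplying them by a power of $\Delta$ gives polynomials in $x$, which must then have coefficients in $\mathbb C[\mathrm{NE}(S)]$. Thus $\Phi\in R[\sigma]$.

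Differentiating (3.8) at $c=0$ gives the stated equations. The terms containing $F^{(1)}_{0,1}=1$ come from the legs. The cases $(g,n)=(0,1),(0,2)$ of (3.7) are immediate. ∎

### 3.4. Behavior along the discriminant

For $d\le7$ let $x_\alpha=F^{\tilde X}_{0,1}$, and let
$$\Gamma=\{(x,m): m\in\mathbb T_\alpha,\ x=x_\alpha(m)\}.$$
This locus passes through $(\lambda,1)$.

**Proposition 3.4.** *Let $d\le7$.*

1. *Up to a constant, $F_1=-\frac12\log\varpi-\frac1{12}\log\Delta$. We use this formula to define $F_1$ in every frame.*
2. *At a simple root, normalize $t_i$ by $\varpi_i^{-3}\langle1,1,1\rangle\sim-1/t_i$. In its frame, $F_{g,n}$ for $n\geq1$ and $F_g-\mathcal L_g(t_i)$ for $g\ge1$ are holomorphic.*
3. *Near a general point of $\Gamma$, the discriminant has two branches. Their vanishing periods $t_1,t_2$ are holomorphic, and $t_1-t_2=\log m^\alpha$. In their common frame, the functions*
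$$F_{g,n}\quad(n\ge1),\qquad F_g-\mathcal L_g(t_1)-\mathcal L_g(t_2)\quad(g\ge1)$$
*are holomorphic. They restrict on $\Gamma$ to $F^{\tilde X}_{g,n}$ and to $\sum_j\mathcal L_g((\xi,C_j))$. For $F_1$ this holds up to an affine function of $\xi$.*
4. *On $\mathbb T_\alpha$ we have $c_1*\alpha=-x_\alpha\alpha$.*

*Proof.* We use the following principle, which is immediate from the Laurent expansion.

> **(H)** Let $D$ be a disc and $U$ a connected complex manifold. A function holomorphic near $\partial D\times U$ extends to $D\times U$ if its negative Laurent coefficients vanish on an open subset of $U$, or to infinite order along a hypersurface.

*Step 1: small $\epsilon$.* Replace $m$ by $m_\epsilon$, with $m^{e_1}$ close to $m^{e_2}$, and put $t_i=t+(\xi,e_i)$. Take a small disc $D$ that contains $m^{e_1}$ and $m^{e_2}$ but not $0$.

Apply §2.1 to $Y_d\searrow\tilde X$. After removing the classical terms and the multiple covers of $e_1,e_2$, each $\epsilon$-coefficient of $F_{g,n}$ is a Laurent polynomial in $e^t$. By (2.1), $x=e^{-t}+O(\epsilon)$. Inverting this relation, we see that these coefficients, and those of $t+\log x$, are Laurent polynomials in $x$.

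The system (3.2) is Fuchsian at $x=\infty$. So $t+\log x$ and $\vartheta$ converge for large $|x|$, uniformly for small $\epsilon$. By (3.5) they continue to $\partial D$, holomorphically in $\epsilon$. They are single valued there, because their $\epsilon$-coefficients are. By (H) they extend to $D$, where $\varpi=-1/x+O(\epsilon)\neq0$.

By Proposition 3.3 and (H), the functions listed in (3) also extend to $D$. So does $\partial_t^3F_0-\sum_ie^{t_i}/(1-e^{t_i})$. By (3.1), the two roots of $\Delta$ in $D$ are therefore given by $e^{t_i}=1$. We choose the logarithms $t_i$ to vanish there.

On $t_1=t_2=0$, the conifold formula of §2.1 gives the values claimed in (3). For $(g,n)=(0,1)$ it says that this locus is $\Gamma$. This proves (2) and (3) for small $\epsilon$.

*Step 2: continuation.* The function
$$F_{1,0}^{(1)}-\tfrac12\langle1,1,p_\sigma\rangle+\tfrac1{12}\,\partial_x\Delta/\Delta$$
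lies in $R$. By Step 1 it is regular at one point of the irreducible hypersurface $\Delta=0$, so it is a polynomial. It tends to $0$ as $x\to\infty$, so it vanishes. Integrating from $x=\infty$ gives (1).

The set of simple roots is connected by Lemma 3.2. The open subset of $\Gamma$ on which the root is exactly double is also connected. Along a path in either set, continue all our functions on a small circle around the moving root. By (H) they stay holomorphic inside the circle, and the identities persist. This proves (2) and (3).

For (4), the reflection in $\alpha$ is an automorphism of $V$ when $m\in\mathbb T_\alpha$. So $\alpha$ is an eigenvector of $c_1*$. At $\epsilon=0$ its eigenvalue is $-m^{e_1}$, so the eigenvalue is $-x_\alpha$. ∎

## 4. The transition point

Let $d\le7$. Let $N$ be the multiplicity of the root $y=0$ of $\Delta(x,1)$, and let $\Lambda$ be the span of $W\alpha$. For $d\ne6$ we have $V=V^W\oplus\Lambda$. For $d=6$ there is one more summand, the space $\Lambda$ of the other smoothing, whose constant $\lambda$ is different. So (3.4) and Proposition 3.4(4) give
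$$N=\dim\Lambda+1\quad(5\le d\le7),\qquad N=\dim\Lambda+2=11-d\quad(d\le4).\tag{4.1}$$

We work in a small polydisc around $(x,\xi)=(\lambda,0)$ that contains exactly $N$ roots for each $\xi$. For general $\xi$, continue their vanishing periods to a fixed base point. Let $\mathcal P$ be the span of the resulting periods.

**Lemma 4.1.** *The space $\mathcal P$ is independent of $\xi$ and of the paths, and $\dim\mathcal P\le N$. Monodromy in the polydisc changes each period by an element of $\mathcal P$. Moreover, $\mathcal P$ contains the linear functions $(\xi,\alpha')$ for $\alpha'\in\Lambda$.*

*Proof.* The first two sentences follow from (3.3) and the connectedness of the set of general $\xi$. By Proposition 3.4(3), $(\xi,\alpha)=t_1-t_2$ lies in $\mathcal P$. Finally, $\mathcal P$ is $W$-invariant. ∎

### 4.1. The case $d\ge5$

**Theorem 4.2.** *Let $d\ge5$, $n\ge1$ and $m=1$. Then $F_{g,n}^{\rm reg}$ is holomorphic at $y=0$, with value $F^X_{g,n}$.*

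*Proof.* Suppose first that $d\le7$. By (4.1) and Lemma 4.1, all vanishing periods in the polydisc have proportional $(\varpi,\vartheta)$. This solution is single valued and holomorphic at every simple root. By Hartogs' theorem it extends to the polydisc.

At $m=1$, the root $y=0$ is simple on $V^W$. Hence $\varpi(\lambda,1)\neq0$, and this frame restricts to the regularization.

In this frame $F_{g,n}$ is holomorphic at the simple roots, by Proposition 3.4(2). So it is holomorphic near $(\lambda,1)$. By Proposition 3.4(3) it equals $F^{\tilde X}_{g,n}$ on $\Gamma$. Now put $m=1$.

We deduce the case $d=8$ from the case $d=7$. Let $e_0$ be the third line on the surface of degree $7$, and put $\xi=e_0\log\varepsilon$. Up to the homogeneity scaling, this parametrizes $\mathbb T_\alpha$.

Flopping $e_0\subset E$ turns $Y_7$ into the blow-up of $Y_8$ at a point of $H$. Also, $X_7$ is the blow-up of $X_8$ at a point. In both cases the exponent of $\varepsilon$ is the intersection number with the exceptional divisor. So by §2.1, for $n\ge1$, the series $F_{g,n}$ and $F^{\tilde X}_{g,n}$ involve only nonnegative powers of $\varepsilon$. At $\varepsilon=0$ they become the series of $Y_8$ and of $X_8$.

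This applies in particular to $x$ and $\sigma$. Since $\sigma|_{\varepsilon=0}$ is transcendental, the polynomial $F_{g,n}\in\mathbb C(x,\varepsilon)[\sigma]$ has no pole along $\varepsilon=0$. It restricts there to the polynomial for $Y_8$.

By (3.6), $-\varepsilon\Delta$ and the rank two system also specialize to those for $d=8$. So the only root near $0$ is $x_\alpha$. It is simple on $V^W$, also at $\varepsilon=0$, and its holomorphic frame depends holomorphically on $\varepsilon$. For general $\varepsilon$, Proposition 3.4(3) shows that $F_{g,n}$ is holomorphic at $x_\alpha$ in this frame, with value $F^{\tilde X}_{g,n}$. By (H), the same holds at $\varepsilon=0$. ∎

### 4.2. The case $d\le4$

At $m=1$, the exponents of $\varpi$ at $y=0$ are $\nu-1$ and $-\nu$. So every period has a limit there. Let $\mathcal P_0$ be the space of periods with limit $0$. Write $\partial_\xi=\sum\xi_i\,\partial/\partial\xi_i$.

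**Lemma 4.3.** *We have $\mathcal P\subset\mathcal P_0$. There are functions $A,B$, holomorphic on the polydisc and with $B(\lambda,0)\neq0$, such that*
$$\tilde t-\partial_\xi\tilde t=A\tilde\varpi+B\tilde\vartheta\qquad\text{for all }\tilde t\in\mathcal P_0.\tag{4.2}$$

*Proof.* Let $M$ be the monodromy around all $N$ roots. On the rank two system its eigenvalues are $e^{\pm2\pi i\nu}\neq1$. So the image of $M-1$ surjects onto that system. This image lies in $\mathcal P\cap\mathcal P_0$. By (4.1), it spans $\mathcal P$ together with the linear functions of Lemma 4.1. Thus $\mathcal P\subset\mathcal P_0$, and $\mathcal P_0$ is invariant under monodromy.

The left side of (4.2) vanishes on linear functions of $\xi$, so it depends only on $(\tilde\varpi,\tilde\vartheta)$. Choose $t,t^D\in\mathcal P_0$ with $\varpi\vartheta^D-\vartheta\varpi^D=1$, and solve (4.2) for $A$ and $B$.

These functions are single valued because $\mathcal P_0$ is invariant. By (3.3) they grow at most like a power of a logarithm at simple roots. Hence they are holomorphic. At $m=1$ we have $B=\varpi t^D-\varpi^Dt$. This tends to a nonzero constant, because the exponents of the periods are $\nu$ and $1-\nu$, with a logarithm if $\nu=\frac12$. ∎

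**The heat equation.** Fix any such pair $t,t^D$, and put $t_c=t+c\,t^D$. Its frame $\sigma_c$ satisfies $\partial_c\sigma_c=\varpi_c^{-2}$. So we may use $(t_c,\xi,c)$ as coordinates in place of $(x,\xi,\sigma)$. We write $t$ for the first of them. Then
$$\partial_c|_t=\partial_c|_x-t^D\partial_t .$$

Define $F_0$ by the compatible equations
$$\partial_tF_0=-t^D,\qquad \partial_cF_0=\tfrac12(t^D)^2 .$$
By (3.2), $\varpi^3\partial_t^3F_0=\langle1,1,1\rangle$, as before. Put
$$\mathsf F=\sum_{g,n}\hbar^{2g-2}F_{g,n}\frac{s^n}{n!}.$$
Equation (3.7) and Proposition 3.4(1) now say that
$$\partial_c\,e^{\mathsf F}=\tfrac12\hbar^2\partial_t^2\,e^{\mathsf F}.\tag{4.3}$$

**The dilation operator.** In these coordinates, $\mathcal D=t\partial_t+\partial_\xi+\hbar\partial_\hbar$ commutes with the heat operator. By (4.2) and (3.1),
$$\mathcal Dx=A+B\sigma,\qquad\mathcal D\sigma=\langle(A+B\sigma)1+\xi,\,p_\sigma,\,p_\sigma\rangle .$$
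Let $\mathcal O$ be the ring of holomorphic germs at $(\lambda,0)$. Then $\mathcal D$ is a derivation of
$$\mathcal A=\mathcal O[\Delta^{-1}][\sigma][[s,\hbar^2]].$$
By (4.2), it equals $\tilde t\partial_{\tilde t}+\partial_\xi+\hbar\partial_\hbar$ in the frame of *every* $\tilde t\in\mathcal P_0$.

Put
$$\eta=\hbar^2\mathcal D\mathsf F=\sum\hbar^{2g}\eta_{g,n}\frac{s^n}{n!},\qquad\mathsf D=e^{-\mathsf F}\hbar^2\mathcal D\,e^{\mathsf F}=\hbar^2\mathcal D+\eta .$$
By (4.2), $(\mathcal D-1)t^D=-B/\varpi$. It follows that $\partial_x\eta_{0,0}=B$ and $\partial_c|_x\,\eta_{0,0}=0$. So $\eta_{0,0}\in\mathcal O$ and $\eta\in\mathcal A$. We add a constant to $F_0$ so that $\eta_{0,0}(\lambda,0)=0$. Then $(\eta_{0,0},\xi)$ are local coordinates.

We now allow symbols to depend on $\xi$ and $s$. Note that $\mathsf D\equiv\eta_{0,0}$ modulo $(s,\hbar^2)$. So each coefficient of $a(\mathsf D)1$ is a finite sum of derivatives of the $a_j$ at $\eta_{0,0}$, multiplied by polynomials in the $\mathcal D^i\eta_{g,n}$. In particular $a(\mathsf D)1$ is well defined.

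Let $\mathsf D_Y$ be the restriction of $\mathsf D$ to $\xi=0$. Put
$$\mathsf F^X=\sum_{g,\ n\ge1}\hbar^{2g-2}F^X_{g,n}\frac{s^n}{n!},\qquad 
\mathsf D_X=\hbar^3\partial_\hbar+k\sum_{g\ge1}\zeta_g\hbar^{2g}+(\hbar^3\partial_\hbar\mathsf F^X).$$
At $s=0$, and in the frame of $\log Q$, these are the operators of §0.1. Finally put
$$G_n=\hbar^{2n}e^{-\mathsf F}\partial_s^ne^{\mathsf F},\qquad G_n^X=\hbar^{2n}e^{-\mathsf F^X}\partial_s^ne^{\mathsf F^X}.$$

**Theorem 4.4.** *For each $n$ there is $a\in\mathbb C\{w\}[[s,\hbar^2]]$ such that $G_n|_{\xi=0}=a(\mathsf D_Y)1$ and $G^X_n=a(\mathsf D_X)1$.*

*Proof.* Call $G\in\mathcal A$ *admissible* if

- (a) $e^{\mathsf F}G$ solves the heat equation, and
- (b) at each simple root, $G$ is holomorphic in the frame of the vanishing period.

By (4.3) and Proposition 3.4(2), every $G_n$ is admissible, including $G_0=1$.

The operator $\mathsf D$ preserves (a). It also preserves (b). Indeed, each vanishing period lies in $\mathcal P_0$, so $\mathcal D=t_i\partial_{t_i}+\partial_\xi+\hbar\partial_\hbar$ in its frame. Since $(t_i\partial_{t_i}+2g-2)\mathcal L_g(t_i)$ is holomorphic, so is $\eta$. Thus $a(\mathsf D)1$ is admissible for every $a\in\mathbb C\{\xi,w\}[[s,\hbar^2]]$.

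Conversely, let $G$ be admissible. Condition (a) reads
$$\varpi^{-2}\partial_\sigma G=\tfrac12\hbar^2\partial_t^2G+\partial_t(\hbar^2\mathsf F-F_0)\,\partial_tG .$$
The right side has higher order in $(s,\hbar^2)$ than $G$. So the lowest order part of $G$ is independent of $\sigma$. By (b) its coefficients lie in $\mathcal O$, so they are holomorphic functions of $(\xi,\eta_{0,0})$. Subtract the corresponding $a(\mathsf D)1$ and repeat. We obtain
$$G=a(\mathsf D)1.\tag{4.4}$$

Now restrict (4.4) to $\Gamma$. Near a general point of $\Gamma$, use the frame of Proposition 3.4(3). Admissible elements are holomorphic there by Hartogs' theorem. The locus $\Gamma$ is given by $t_1=(\xi,\alpha)=0$. So $\mathcal D$ is tangent to $\Gamma$ and restricts to $\partial_\xi+\hbar\partial_\hbar$. By Proposition 3.4(3),
$$\eta_{g,n}|_\Gamma=(\partial_\xi+2g-2)F^{\tilde X}_{g,n}\qquad(n\ge1),$$
$$\eta_{g,0}|_\Gamma=2\zeta_g+\sum_{j=1}^{k-2}(\partial_\xi+2g-2)\mathcal L_g((\xi,C_j))\qquad(g\ge1).$$
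For $g=1$ the second formula holds up to a linear function of $\xi$.

These functions are holomorphic at $\xi=0$, with values $(2g-2)F^X_{g,n}$ and $k\zeta_g$. The function $\eta_{0,0}|_\Gamma$ is holomorphic at $\xi=0$ and vanishes there. So restricting $\mathsf D$ first to $\Gamma$ and then to $\xi=0$ gives $\mathsf D_X$. The same two restrictions take $G_n$ to $G_n^X$. This proves the second identity, with the symbol $a|_{\xi=0}$. Restricting (4.4) directly to $\xi=0$ proves the first. ∎

**Corollary 4.5.** *Let $m=1$, and work in the frame of a period $t\in\mathcal P_0$ with $y^{-\nu}t\not\to0$. All limits are taken as $y\to0$.*

1. *$F_{g,n}\to F^X_{g,n}$ for $g\le1$ and $n\ge1$.*
2. *If $F_{g',1}\to F^X_{g',1}$ for all $g'\le g$, then $\eta_{g'}\to k\zeta_{g'}$ for $1\le g'\le g$.*

*Proof.* Let $\mathcal B=\mathbb C\{y^\nu\}$ if $d\le3$, and $\mathcal B=\mathbb C\{y,1/\log y\}$ if $d=4$. All the functions concerned lie in $\mathcal B[y^{-1}]$, and those with a finite limit lie in $\mathcal B$. The operator $t\partial_t$ maps $\mathcal B$ into its maximal ideal.

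We have $\eta_0\to0$. By Proposition 3.4(1),
$$\eta_1\to\frac{1-\nu}{2\nu}-\frac{11-d}{12\nu}=-\frac k{12}=k\zeta_1 .$$

Apply Theorem 4.4 to $G_1=\sum\hbar^{2g}F_{g,n+1}s^n/n!$. It writes $F_{g,n+1}$ as a polynomial in the $(t\partial_t)^i\eta_{g',n'}$ with $g'\le g$ and $n'\le n$, with coefficients holomorphic in $\eta_0$. It writes $F^X_{g,n+1}$ as the same expression in the corresponding constants of $\mathsf D_X$. Part (1) follows by induction on $n$.

For $n=0$ and $g\geq1$, this expression is $a_0'(\eta_0)\,\eta_g$ plus terms of lower genus. Here $a_0(\eta_0)=x$, so $a_0'(0)\neq0$. Part (2) follows by induction on $g$. ∎

## 5. Proof of main results in the global cases

From now on $m=1$.

**Proposition 5.1.** *Let $Y\searrow X$ be a Type II extremal transition, and let $\bar\beta\neq0$.*

1. *There is a polynomial in the $F_{g',n}$, with $g'\le g$ and $n\ge1$, that equals $\langle\vec b\rangle^{Y\searrow X}_{g,\bar\beta}$. The same polynomial in the $F^X_{g',n}$ equals $\langle\vec b\rangle^X_{g,\bar\beta}$.*
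2. *The series $Z^Y_{\bar\beta}(\vec b)$ is a finite $\mathbb C((\hbar^2))$-linear combination of the $G_n|_{s=0}$. The same combination of the $G^X_n|_{s=0}$ equals $Z^X_{\bar\beta}(\vec b)$.*

*Proof.* By [LWW, Theorem 4.1], there are symplectic degenerations
$$Y'\rightsquigarrow Y'\cup_SY_d,\qquad X\rightsquigarrow Y'\cup_SX_d,$$
where $Y'$ is deformation equivalent to $Y$. As in [LWW, §4.3], the classes $b_i$ have lifts that vanish on $Y_d$ and $X_d$ and agree on $Y'$. We apply the degeneration formula [LR] to both families.

Consider a connected relative curve in $(Y_d,H)$ or $(X_d,S)$ of degree $n$, with $\rho\le n$ contact points. Its virtual dimension is $n+\rho$ in every genus. Its relative insertions have total degree at most $2\rho$. So it contributes only if $\rho=n$ and all these insertions are point classes. Call the resulting invariants $[n]^Y_g$ and $[n]^X_g$, the former being weighted by $Q^{-(E,\beta)}$.

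The relative invariants of $(Y',S)$ are the same in the two formulas. The number of contact points is bounded, because a lift of $\bar\beta$ with large $(E,\beta)$ has negative area. This proves (1) with the $[n]_{g'}$ in place of the $F_{g',n}$. It proves (2) with their disconnected versions in place of the $G_n|_{s=0}$.

Next apply the same argument to $Y_d$ and $X_d$ with $n$ point insertions. Degenerate them to the normal cones of $E$ and $S$, and put the points on the common piece $(Y_d,E)$. A class $\beta+n\gamma$ on this piece has $\rho=n-|\beta|\le n$ contact points.

If $\rho=n$, then $\beta=0$. The curve then has $n$ connected components, each of degree one over the fiber through one of the points. Each contributes a factor $1+O(\hbar^2)$. So the absolute and relative invariants are related by a unitriangular transformation, in both the connected and the disconnected theory. This transformation is the same for $Y_d$ and $X_d$. Inverting it completes the proof. ∎

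*Proof of Theorem 0.1.* Combine Proposition 5.1(1) with Proposition 3.3 and Theorem 4.2. ∎

*Proof of Theorem 0.2(1).* Along $[0,\infty)$ we have $t\in\mathcal P_0$. Gauss's connection formula for $f$ shows that $y^{-\nu}t\not\to0$. Apply Proposition 5.1(1) and Corollary 4.5(1). ∎

*Proof of Theorem 0.3.* By the degeneration formula, the extremal series of $Y$ are those of $Y_d$. Proposition 5.1(2) and Theorem 4.4 give a symbol with both properties. The leading coefficient of $a(\mathsf D_Y)1$ is $a_{j_0}(\eta_0)$, so the symbol is unique. ∎

## 6. Failure of the limit formula

We prove Theorem 0.2(2).

### 6.1. The transitions

Let $d\le4$, and let $s_1,s_2$ be general sections of $h$ and $2h$ on $X_d$. In the projective cone over $(X_d,h)$, with cone coordinate $x_0$, consider
$$\varepsilon x_0^2+x_0s_1+s_2=0 .$$
For general $\varepsilon$ this is a smooth double cover $X$ of $X_d$.

Let $Y$ be the blow-up of $X_d$ along $C=\{s_1=s_2=0\}$, and let $E$ be the transform of $\{s_1=0\}$. The fiber $\bar Y$ over $\varepsilon=0$ is obtained from $Y$ by contracting $E$. The class $-K_Y=h+E$ is pulled back from $\bar Y$, and $Y$ has Picard number two. So $Y\searrow X$ is a Type II extremal transition of degree $d$.

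Let $\bar\beta$ have anticanonical degree one, and insert $K_X^2$. An effective lift $\beta$ has $(E,\beta)=1-(h,\beta)\le1$. Equality holds for the fibers over $C$. Their genus zero invariant is the degree of $K_Y^2$ on the exceptional divisor over $C$, which is $2d$.

So the polynomial of Proposition 5.1(1) is affine in $F_{0,1},\dots,F_{g,1}$, and the coefficient of $F_{g,1}$ is $2d$. By Corollary 4.5, if (0.1) holds for this invariant up to genus $g$ in one of the frames considered there, then in that frame
$$\eta_{g'}\to k\zeta_{g'}\qquad(1\le g'\le g).\tag{6.1}$$

We claim that if (0.1) holds on all branches, then it holds after regularization.

- For $d\le3$, take $t^{\rm reg}\in y^\nu\mathbb C\{y\}$ and $t^D\in y^{1-\nu}\mathbb C\{y\}$. In the frame of $t^{\rm reg}+c\,t^D$, an element of $\mathbb C(y)[v]$ is a Laurent series in $y^\nu$ whose coefficients are polynomials in $c$. The branches give infinitely many values of $c$. So (0.1) holds for all $c$, including $c=0$.
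- For $d=4$, an element with a finite limit lies in $\mathbb C\{y,1/\log y\}$. Regularization sets $1/\log y=0$ and so preserves the limit.

### 6.2. Genus two for $d=2,3,4$

In this subsection put
$$z=\frac1{1+\kappa P},\qquad \bar z=1-z,\qquad l=\nu(1-\nu),\qquad b=\frac{6-d}{12}.$$
The hypergeometric equation and Proposition 3.4(1) give
$$\theta z=-z\bar z,\qquad\theta v=-v^2-\bar z(v+l),\qquad\theta F_1=b-\frac v2-\frac{\bar z}{12}.$$
Equation (3.7) becomes $2d\,z\,\partial_vF_2=(\theta-v)\theta F_1+(\theta F_1)^2$. Integrating in $v$ gives
$$d\cdot F_2=\frac1{2z}\Big[\frac5{12}v^3+\Big(\frac{\bar z}3-b\Big)v^2+\Big(\frac{l\bar z}2-\frac{z\bar z}{12}+\big(b-\tfrac{\bar z}{12}\big)^2\Big)v\Big]+r(z),\tag{6.2}$$
where $r$ is a Laurent polynomial.

Suppose that (6.1) holds for $g=2$ after regularization. Since $\zeta_2=-\frac1{1440}$, this means
$$F_2^{\rm reg}=\text{const}\cdot(t^{\rm reg})^{-2}-\frac k{2880}+o(1).\tag{6.3}$$
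In particular, $r$ has at most a simple pole at $z=0$. Two further conditions now determine $r$.

- At $z=\infty$ the vanishing period has $v=-l+O(z^{-1})$ and $t_i^2=-d\,(z^{-1}+\frac{1+l}2z^{-2}+\cdots)^2$. Also $\mathcal L_2(t_i)=\frac1{240}t_i^{-2}+O(1)$. So Proposition 3.4(2) gives $d\cdot F_2=-\frac1{240}(z^2-(1+l)z)+O(1)$ in that frame.
- At $P=0$ we have $v=-\kappa lP+O(P^2)$ and $F_2=\frac{n_1}{240}P+O(P^2)$. Here $n_1$ is the number of lines on $S$.

The result is
$$r=\frac{z-z^2}{240}+\frac{71\,l}{1440}(z-1)+r_{-1}\Big(\frac1z-1\Big),\qquad 
r_{-1}=\frac{d\,n_1}{240\kappa}+\frac{lb^2}2-\frac1{240}+\frac{71\,l}{1440}.$$

Substitute $v^{\rm reg}=-\nu+\frac\nu2z+O(z^2)$ into (6.2). For $d=2,3$ the pole cancels. For $d=4$ we get
$$4F_2^{\rm reg}=-\frac{19}{1920\,z}+\frac1{960}+O(z),$$
while $(t^{\rm reg})^{-2}$ is proportional to $z^{-1}-\frac56+O(z)$. The constant terms of $F_2^{\rm reg}$, as a series in $t^{\rm reg}$, are as follows.

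| $d$ | $\kappa$ | $n_1$ | $r_{-1}$ | constant term | $-k/2880$ |
|---|---|---|---|---|---|
| 2 | 64 | 56 | $35/1536$ | $-167/30720$ | $-1/160$ |
| 3 | 27 | 27 | $17/648$ | $-61/19440$ | $-1/240$ |
| 4 | 16 | 16 | $163/5760$ | $-83/46080$ | $-1/360$ |

The last two columns differ by $\frac5{6144}$, $\frac1{972}$ and $\frac1{1024}$. This contradicts (6.3). By Corollary 4.5(1), the failure occurs in genus two.

### 6.3. The case $d=1$

Suppose that (0.1) holds on all branches in genera two and three. By §6.1, (6.1) holds for $g=3$ in every frame $t=t^{\rm reg}+c\,t^D$.

At $c=0$, the function $t^6$ is a coordinate at $y=0$. We have $F_0=\tau t^6+O(t^{12})$ with $\tau\neq0$, and $F_1+\frac52\log t$ is a power series in $t^6$. Since $\eta_2$ and $\eta_3$ are bounded, $F_2$ and $F_3$ are also power series in $t^6$.

Give the term $t^j$ of $F_g$ the weight $j+2g-2$. Equation (4.3) reads
$$\partial_cF_g=\tfrac12\partial_t^2F_{g-1}+\tfrac12\sum_{g_1+g_2=g}\partial_tF_{g_1}\,\partial_tF_{g_2},$$
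and it respects these weights. Solve it up to weight four, omitting constants independent of $c$:
$$F_0=\tau t^6,\qquad F_1=-\tfrac52\log t,\qquad F_2=\tfrac{35}8c\,t^{-2}-\tfrac{105}4\tau c^2t^2,\qquad F_3=\tfrac{35}2c^2t^{-4}-105\,\tau c^3 .$$
So $\eta_3$ tends to $\text{const}-420\,\tau c^3$. This depends on $c$, which contradicts (6.1). Theorem 0.2 is proved. ∎

**Remark 6.1.** For $d=1$ we have not decided whether (0.1) holds in genus two, or whether its regularized form fails. If $r$ has at most a simple pole at $z=0$, the computation of §6.2 with the degree one invariant $n_1=252$ gives the constant term $-\frac1{96}=-\frac k{2880}$. This suggests that the first failure is in genus three. Theorem 0.3 does not depend on these questions.
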